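\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\B{{\mathbb B}}
\newcommand\Bc{\overline{\mathbb B}}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\ze{\zeta}
\newcommand\eps{\varepsilon}
\newcommand\KK{{\mathcal K}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\bp{\noindent{\sc Proof: }}
\newcommand\ep{\hfill$\Box$\par\medskip}

\begin{document}
\title{Convexity of the Pfaltzgraff--Suffridge extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\B$ be the Euclidean unit ball in $\C^n$, $n\geq 1$, and let $f$ be a
biholomorphic mapping of $\B$ with $f(0)=0$, $Df(0)=I$ and Jacobian
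determinant $J_f$. The Pfaltzgraff--Suffridge extension of $f$ is the
biholomorphic mapping
$$
(\Psi f)(z,w)=\bigl(f(z),\,J_f(z)^{1/(n+1)}\,w\bigr),
\qquad |z|^2+|w|^2<1,
$$
of the ball in $\C^{n+1}$. As usual, a biholomorphic mapping is called
convex, or starlike, if its image is.

For $n=1$ this is the operator of Roper and Suffridge \cite{RS}, who proved
that it takes convex functions to convex mappings; see also \cite{GK}. Their
theorem has been refined in several directions. The exponent $1/2$ cannot be
replaced by a smaller non-negative one \cite{GKK}. The ball can be replaced
by any convex domain $|z|^2+\sum|w_j|^{p_j}<1$, provided $w_j$ is multiplied
by $(f')^{1/p_j}$ \cite{GL,WL}. One may also follow the extension by a small
quadratic shear \cite{Muir}.

For $n\geq2$ the operator was introduced by Pfaltzgraff and Suffridge
\cite{PS}, who conjectured that it preserves convexity as well. Graham, Kohr
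and Pfaltzgraff \cite{GKP} showed that it preserves starlikeness, and obtained
a partial result on the conjecture. Elin \cite{Elin} gave a general treatment
of starlike and spirallike extensions.

A related question concerns the Bergman kernel $K_\Om(\ze)=K_\Om(\ze,\ze)$ of
a convex domain. In the plane, $K_\Om^{-1/2}$ is concave by a theorem of Minda
and Wright \cite{MW}. On the ball, $K_\B^{-1/(n+1)}$ is a multiple of
$1-|z|^2$, and Wang, Liu and Zhang asked whether $K_\Om^{-1/(n+1)}$ is concave
on every convex domain biholomorphic to $\B$; we take the question from
\cite[Section 1]{Xiong}. Using Berndtsson's subharmonicity theorem \cite{Ber},
Xiong \cite{Xiong} proved that $K_\Om^{-1/(2n)}$ is concave on convex domains.
His example showing that this exponent is optimal is the polydisk, so it
leaves the question about images of the ball open.

In this article we answer both questions, the first affirmatively and the
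second negatively. The answers are part of a classification. Consider the
domains and operators
\begin{align*}
E_p&=\Bigl\{(z,w)\in\C^n\times\C^k:\ |z|^2+\sum_{j=1}^k|w_j|^{p_j}<1\Bigr\},\\
(\Phi_{a,G}f)(z,w)&=\bigl(f(z)+G(\om),\,\om\bigr),\qquad
\om_j=J_f(z)^{a_j}w_j,
\end{align*}
where $p_j>0$, $a_j\in\C$, and $G:\C^k\to\C^n$ is entire with $G(0)=0$ and
$DG(0)=0$. Our main result (Theorem~\ref{main}) is that {\it for $n\geq2$, the
operator $\Phi_{a,G}$ takes all normalized convex mappings of $\B$ to convex
mappings of $E_p$ if and only if}
$$
G=0,\qquad a_j=\frac{2}{(n+1)p_j},\qquad p_j\geq\frac{2n}{n+1}
\qquad(1\leq j\leq k).
$$
The case $k=1$, $p_1=2$ is the conjecture of Pfaltzgraff and Suffridge. Two
features of the one variable theory are lost. Convexity of $E_p$, which only
requires $p_j\geq1$, is no longer enough, and no shear is allowed, however
small. We also find (Theorem~\ref{bergman}) that {\it the largest $\beta$ for
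which $K_\Om^{-\beta}$ is concave on every convex domain biholomorphic to $\B$
is $1/(2n)$}.

The positive statements come from an inequality of Brunn--Minkowski type for
images of the ball. For convex domains the inequality is due to Xiong
\cite[Corollaries 1.3 and 1.4]{Xiong}. Extension operators are not considered
there, but the sufficiency of the conditions above can be deduced from his
result by the computation in Section~\ref{secext}. Our proof of the inequality
does not assume convexity, and it identifies the cases of equality. Like the
argument of Minda and Wright it relies on the Schwarz lemma, which we combine
with Minkowski's inequality for determinants. The description of the extended
image as a Hartogs domain follows the treatment of the case $n=1$ by Wang and
Liu \cite{WL}.

The negative statements come from comparing two unbounded convex images of the
ball, a paraboloid and a circular cone. Both are invariant under a group of
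dilations, and the two kinds of homogeneity are compatible with a shear only
when $n=1$. The last section completes the classification in that case.

{\small\tableofcontents}

\section{Notation and preliminaries}

We write $\langle z,w\rangle$ for the Hermitian product, $e_1,e_2,\dots$ for
the coordinate vectors, and $z=(z_1,z')$ with $z'\in\C^{n-1}$. A biholomorphic
mapping $f$ of $\B$ into $\C^n$ is {\it normalized} if $f(0)=0$ and $Df(0)=I$.
Powers of $J_f$ are then defined by the branch of $\log J_f$ that vanishes at
the origin. The class of normalized convex mappings is denoted by $\KK$. We put
$$
q=\frac{2n}{n+1},\qquad N(w)=\sum_{j=1}^k|w_j|^{p_j}.
$$
Notice that $1\leq q<2$, and that $q=1$ only when $n=1$.

By a {\it copy of the ball} we mean a domain $\Om\subseteq\C^n$ biholomorphic
to $\B$. Given $\ze\in\Om$, there is a biholomorphism $F:\B\to\Om$ with
$F(0)=\ze$, and it is unique up to a unitary change of variable
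\cite[Section 2.2]{Rudin}. Hence the {\it indicatrix} and the {\it conformal
radius}
$$
I_\Om(\ze)=DF(0)\,\Bc,\qquad r_\Om(\ze)=|J_F(0)|^{1/n}
$$
are well defined. Clearly $r_{c\Om+b}(c\ze+b)=c\,r_\Om(\ze)$ for $c>0$ and
$b\in\C^n$.

Let $\varphi_z$ be the standard automorphism of $\B$ that exchanges $0$ and
$z$. It satisfies $|J_{\varphi_z}(0)|^2=(1-|z|^2)^{n+1}$
\cite[Theorem 2.2.6]{Rudin}. So, for any biholomorphism $f:\B\to\Om$,
\begin{equation}\label{radius}
r_\Om(f(z))^q=(1-|z|^2)\,|J_f(z)|^{2/(n+1)} .
\end{equation}
The transformation rule
$K_\Om(f(z))|J_f(z)|^2=n!\,\pi^{-n}(1-|z|^2)^{-n-1}$ now reads
\begin{equation}\label{kernel}
K_\Om=\frac{n!}{\pi^n}\,r_\Om^{-2n}.
\end{equation}

We shall use the Schwarz lemma in the following form.

\begin{lemma}\label{schwarz}
Let $\Om$ be a copy of the ball, and let $g$ be a holomorphic map from the
unit ball of $\C^m$ into $\Om$, with $g(0)=\ze$. Then $Dg(0)x\in I_\Om(\ze)$
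whenever $|x|\leq1$. If $m=n$, then $|J_g(0)|^{1/n}\leq r_\Om(\ze)$, with
equality only if $g$ is a biholomorphism onto $\Om$.
\end{lemma}

\bp
With $F$ as above, $F^{-1}\circ g$ maps one ball into the other and fixes the
origin. Its derivative at $0$ is therefore a contraction
\cite[Theorem 8.1.2]{Rudin}. A square contraction has determinant of modulus
at most $1$, with equality only if it is unitary. In that case
$F^{-1}\circ g$ is itself unitary, by Cartan's uniqueness theorem
\cite[Theorem 2.1.1]{Rudin}.
\ep

\section{The conformal radius of a Minkowski sum}

Let $\Om_0$, $\Om_1$ and $\Om$ be copies of the ball, not necessarily convex,
such that
$$
\Om_0+\Om_1\subseteq\Om .
$$
Fix $\ze_0\in\Om_0$ and $\ze_1\in\Om_1$, and choose biholomorphisms
$F_i:\B\to\Om_i$ with $F_i(0)=\ze_i$. By the polar decomposition, after a
unitary change of variable in each $F_i$ we may assume that both matrices
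$A_i=DF_i(0)$ are positive definite. The map $F=F_0+F_1$ takes $\B$ into
$\Om$. Lemma~\ref{schwarz} and Minkowski's determinant inequality for positive
definite matrices \cite[Section 7.8]{HJ} give
\begin{equation}\label{chain}
r_\Om(\ze_0+\ze_1)\ \geq\ \det(A_0+A_1)^{1/n}
\ \geq\ (\det A_0)^{1/n}+(\det A_1)^{1/n}.
\end{equation}
This is the first assertion of the next theorem.

\begin{theorem}\label{bm}
With notation as above,
$$
r_\Om(\ze_0+\ze_1)\ \geq\ r_{\Om_0}(\ze_0)+r_{\Om_1}(\ze_1).
$$
Equality holds if and only if $\Om_0$ is convex,
$\Om_1-\ze_1=c\,(\Om_0-\ze_0)$ for some $c>0$, and $\Om=\Om_0+\Om_1$.
\end{theorem}

\bp
Put $V=\Om_0-\ze_0$. If the three conditions hold, then
$\Om-\ze_0-\ze_1=(1+c)V$, and both sides equal $(1+c)\,r_V(0)$.

Conversely, suppose that equality holds. Then the first inequality in
\eqref{chain} is an equality, so $F$ is a biholomorphism onto $\Om$. Fix
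$z\in\B$, and let $T_i$ be the invertible matrix $D(F_i\circ\varphi_z)(0)$.
Since $F\circ\varphi_z$ is also a biholomorphism onto $\Om$,
$$
I_\Om(F(z))=(T_0+T_1)\,\Bc .
$$
For any $x_0,x_1\in\Bc$, the function
$$
\lambda\ \mapsto\ F_0(\varphi_z(\lambda x_0))+F_1(\varphi_z(\lambda x_1))
$$
maps the unit disk into $\Om$ and sends $0$ to $F(z)$. By Lemma~\ref{schwarz},
$$
T_0\Bc+T_1\Bc\ \subseteq\ (T_0+T_1)\,\Bc .
$$
Comparing support functions, we obtain
$$
|T_0^*\xi|+|T_1^*\xi|\ \leq\ |T_0^*\xi+T_1^*\xi|,\qquad \xi\in\C^n .
$$
Hence $T_1^*\xi$ is a positive multiple of $T_0^*\xi$ for every $\xi\neq0$.
Every non-zero vector is then an eigenvector of $(T_0^*)^{-1}T_1^*$ with a
positive eigenvalue, so this matrix is a positive scalar. It follows that
$DF_1(z)=c(z)DF_0(z)$ with $c(z)>0$. The function $c$ is holomorphic and real,
and therefore constant. Thus $F_1-\ze_1=c\,(F_0-\ze_0)$, and
$$
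\Om_1-\ze_1=cV,\qquad \Om-\ze_0-\ze_1=(1+c)V .
$$

The hypothesis now says that $(1-t)V+tV\subseteq V$ for the single value
$t=c/(1+c)$. For $\delta>0$, let $V_\delta$ be the set of centers of the open
balls of radius $\delta$ contained in $V$. This set is closed, and it too
satisfies $(1-t)V_\delta+tV_\delta\subseteq V_\delta$. With any two points it
therefore contains a dense subset of the segment between them, and so it is
convex. As the increasing union of the sets $V_\delta$, the domain $V$ is
convex. Finally $V+cV=(1+c)V$, which means that $\Om=\Om_0+\Om_1$.
\ep

If $\Om$ is convex, we may apply the theorem to $(1-t)\Om+t\Om=\Om$. We
recover Xiong's concavity theorem for copies of the ball, together with its
cases of equality.

\begin{cor}\label{concave}
Let $\Om$ be a convex copy of the ball. Then $r_\Om$ is concave. It is affine
on a non-degenerate segment of a real line $\ell$ if and only if either $\Om$
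is invariant under all translations along $\ell$, or $\Om$ is a cone with a
vertex on $\ell$.
\end{cor}

\bp
Concavity is immediate. By Theorem~\ref{bm}, $r_\Om$ is affine on
$[\ze_0,\ze_1]$ exactly when $\Om$ is mapped onto itself by
$\ze\mapsto\ze_1+c(\ze-\ze_0)$ for some $c>0$. This map is a translation along
$\ell$ if $c=1$, and a homothety with center on $\ell$ otherwise. A convex set
that is invariant under all its integer powers is invariant under the whole
one-parameter group of translations, or of homotheties, containing it.
Conversely, in each of the two cases this group carries any point of
$\ell\cap\Om$ to any other. (In the second case the vertex is not in $\Om$,
because $\Om\neq\C^n$.)
\ep

\section{The image of the extension}
\label{secext}

In this section we take $G=0$ and
\begin{equation}\label{exponents}
a_j=\frac{2}{(n+1)p_j},\qquad 1\leq j\leq k,
\end{equation}
and we write $\Psi_p$ for the resulting operator $\Phi_{a,0}$. Let $f$ be a
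normalized biholomorphism of $\B$ onto $\Om$. If $\om_j=J_f(z)^{a_j}w_j$, then
$N(\om)=|J_f(z)|^{2/(n+1)}N(w)$. By \eqref{radius}, $\Psi_pf$ maps $E_p$ onto
the Hartogs domain
\begin{equation}\label{hartogs}
H_f=\bigl\{(\ze,\om)\in\Om\times\C^k:\ N(\om)^{1/q}<r_\Om(\ze)\bigr\}.
\end{equation}

Convex and starlike mappings can be handled together. Following Gong and Liu
\cite{GL}, for $0\leq\eps\leq1$ we call a domain $\Om$ containing the origin
{\it $\eps$-starlike} if
$$
(1-t)\Om+t\eps\,\Om\subseteq\Om,\qquad 0\leq t\leq1 ,
$$
and we use the same word for normalized biholomorphic mappings onto such
domains. The value $\eps=0$ gives starlikeness, and $\eps=1$ gives convexity.

Assume that $p_j\geq q$ for every $j$. The function $M=N^{1/q}$ is the
$\ell^q$ norm of the vector with entries $|\om_j|^{p_j/q}$. These entries are
non-negative convex functions, and $q\geq1$, so $M$ is convex. Also $M(0)=0$.

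Now let $s_0,s_1\geq0$ satisfy $0<s_0+s_1\leq1$ and
$s_0\Om+s_1\Om\subseteq\Om$. For $\ze_0,\ze_1\in\Om$ we have
$$
r_\Om(s_0\ze_0+s_1\ze_1)\ \geq\ s_0\,r_\Om(\ze_0)+s_1\,r_\Om(\ze_1).
$$
This is Theorem~\ref{bm} if both $s_i$ are positive, and Lemma~\ref{schwarz}
if one of them vanishes. So, for two points $(\ze_i,\om_i)$ of $H_f$,
\begin{align*}
M(s_0\om_0+s_1\om_1)&\leq s_0M(\om_0)+s_1M(\om_1)\\
&<s_0\,r_\Om(\ze_0)+s_1\,r_\Om(\ze_1)\ \leq\ r_\Om(s_0\ze_0+s_1\ze_1).
\end{align*}
In other words, $s_0H_f+s_1H_f\subseteq H_f$. The same inclusion is trivial
when $s_0=s_1=0$. Taking $s_0=1-t$ and $s_1=t\eps$, we arrive at the following
result.

\begin{theorem}\label{suff}
Let $p_j\geq 2n/(n+1)$ for all $j$, and let $0\leq\eps\leq1$. If $f$ is an
$\eps$-starlike mapping of $\B$, then $\Psi_pf$ is an $\eps$-starlike mapping
of $E_p$.
\end{theorem}

Since $q<2$, the choice $p_1=\dots=p_k=2$ is allowed in every dimension. With
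$\eps=1$ it gives the conjecture of Pfaltzgraff and Suffridge.

\begin{cor}\label{ps}
If $f\in\KK$, then $(z,w)\mapsto\bigl(f(z),J_f(z)^{1/(n+1)}w\bigr)$ is a
convex mapping of the unit ball of $\C^{n+k}$, for every $k\geq1$.
\end{cor}

\section{The paraboloid and the cone}

We need two members of $\KK$ for which everything can be computed. The first
is the Cayley transform
$$
C(z)=\frac{z}{1-z_1}.
$$
If $\ze=C(z)$, then $1+\ze_1=(1-z_1)^{-1}$, and
\begin{equation}\label{cayley}
J_C(z)=(1+\ze_1)^{n+1},\qquad
1-|z|^2=\frac{1+2\Re\ze_1-|\ze'|^2}{|1+\ze_1|^2}.
\end{equation}
So $C$ maps $\B$ onto the convex paraboloid
$P=\{\ze:1+2\Re\ze_1>|\ze'|^2\}$, and by \eqref{radius}
\begin{equation}\label{rP}
r_P(\ze)^q=1+2\Re\ze_1-|\ze'|^2 .
\end{equation}

The second comes from the convex circular cone
$$
\Gamma=\Bigl\{\eta\in\C^n:\ \Re\eta_1>\sqrt{(\Im\eta_1)^2+|\eta'|^2}\,\Bigr\}.
$$
A point lies in $\Gamma$ exactly when $\Re\eta_1>0$ and
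$\Re(\eta_1^2)>|\eta'|^2$. Hence the substitution $\eta_1=\sqrt{1+2\ze_1}$,
$\eta'=\ze'$, with the principal square root, maps $P$ biholomorphically onto
$\Gamma$. Its Jacobian determinant is $1/\eta_1$. Consequently
$$
L(z)=\left(\sqrt{\frac{1+z_1}{1-z_1}}-1,\ \frac{z'}{1-z_1}\right)
$$
is a normalized convex mapping of $\B$ onto $\Gamma-e_1$, and
$$
r_\Gamma(\eta)^q=\frac{\Re(\eta_1^2)-|\eta'|^2}{|\eta_1|^{2/(n+1)}} .
$$
Since $\Re(\eta_1^2)\leq(\Re\eta_1)^2$, $|\eta_1|\geq\Re\eta_1$ and
$2-2/(n+1)=q$, we get
\begin{equation}\label{rG}
r_\Gamma(\eta)\leq\Re\eta_1\quad(\eta\in\Gamma),\qquad
r_\Gamma(te_1)=t\quad(t>0).
\end{equation}

By \eqref{kernel} and \eqref{rG}, $K_\Gamma(te_1)^{-\beta}$ is a positive
multiple of $t^{2n\beta}$, which is strictly convex if $2n\beta>1$. If
$0<2n\beta\leq1$, then $r_\Om^{2n\beta}$ is concave on every convex copy of
the ball, by Corollary~\ref{concave}. This determines the best exponent.

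\begin{theorem}\label{bergman}
Let $\beta>0$. The function $K_\Om^{-\beta}$ is concave for every convex domain
$\Om$ biholomorphic to $\B$ if and only if $\beta\leq1/(2n)$. In particular,
the question of Wang, Liu and Zhang has a negative answer for every $n\geq2$.
\end{theorem}

\noindent{\bf Remark 1.}
Restricting to bounded domains does not improve the exponent. For $0<s<1$ the
domain $\Om_s=L(s\B)$ is bounded. It is also convex: if $x_0,x_1\in\B$ and
$0\leq t\leq1$, apply the Schwarz lemma to
$$
\lambda\ \mapsto\ L^{-1}\bigl((1-t)L(\lambda x_0)+tL(\lambda x_1)\bigr),
$$
which is defined on a disk of radius greater than $1$, and put $\lambda=s$. By
\eqref{radius}, $r_{\Om_s}\to r_{L(\B)}$ pointwise as $s\to1$. So if
$\beta>1/(2n)$, then $K_{\Om_s}^{-\beta}$ fails to be concave for all $s$ close
to $1$.

\medskip
\noindent{\bf Remark 2.}
The failure of the particular exponent $1/(n+1)$ can also be traced to
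\cite{PS2}. If $f\in\KK$ and $|v|=1$, the Levi form of $r_{f(\B)}^q$ at the
origin in the direction $v$ is
$(n+1)^{-2}|\operatorname{tr}D^2f(0)(v,\cdot)|^2-1$. Concavity for all $f$
would therefore force the order of the family $\KK$ to be at most $(n+1)/2$,
and Pfaltzgraff and Suffridge showed that it is larger when $n\geq2$.

\medskip
The cone also shows that the hypothesis of Theorem~\ref{suff} cannot be
weakened. By \eqref{hartogs} and \eqref{rG}, for real $t$ and $x$,
$$
\bigl((t-1)e_1,\,xe_j\bigr)\in H_L\quad\Longleftrightarrow\quad
t>0\ \text{ and }\ |x|<t^{\gamma},\qquad\text{where }\gamma=q/p_j .
$$
If $H_L$ is starlike, then halving such a point gives
$t^\gamma/2\leq((1+t)/2)^\gamma$ for all $t>0$. Letting $t\to\infty$, we find
that $\gamma\leq1$. Now $L$ is $\eps$-starlike for every $\eps$, and every
$\eps$-starlike domain is starlike. The next theorem follows.

\begin{theorem}\label{sharp}
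Fix $0\leq\eps\leq1$. The operator $\Psi_p$ takes all $\eps$-starlike mappings
of $\B$ to $\eps$-starlike mappings of $E_p$ if and only if
$p_j\geq2n/(n+1)$ for all $j$. If this condition fails, the extension of the
convex mapping $L$ is not even starlike.
\end{theorem}

\section{Operators that preserve convexity: The ball}
\label{secnec}

We return to arbitrary $p_j>0$, $a_j\in\C$, and entire $G$ with $G(0)=0$ and
$DG(0)=0$. Let $H_f$ be the image of $E_p$ under $\Phi_{a,0}f$. This agrees
with \eqref{hartogs} when \eqref{exponents} holds. The image of $E_p$ under
$\Phi_{a,G}f$ is $\sigma_G(H_f)$, where
$$
\sigma_G(\ze,\om)=(\ze+G(\om),\,\om).
$$
In the three lemmas below $n\geq1$, and we assume that {\it $\sigma_G(H_f)$ is
convex for every $f\in\KK$}.

\begin{lemma}\label{untwist}
For every $f\in\KK$ and every unitary $U$ on $\C^n$, the sets
$\sigma_{UG}(H_f)$ and $H_f$ are convex.
\end{lemma}

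\bp
The mapping $g=U^{-1}\circ f\circ U$ belongs to $\KK$, and
$\log J_g(z)=\log J_f(Uz)$. Hence $H_g=(U^{-1}\oplus I)H_f$, and
$$
\sigma_{UG}(H_f)=(U\oplus I)\,\sigma_G(H_g)
$$
is convex.

Let $(\ze_0,\om_0)$ and $(\ze_1,\om_1)$ lie in $H_f$, let $0<t<1$, and put
$(\ze_t,\om_t)=(1-t)(\ze_0,\om_0)+t(\ze_1,\om_1)$ and
\begin{equation}\label{defect}
d=(1-t)G(\om_0)+tG(\om_1)-G(\om_t).
\end{equation}
The convexity of $\sigma_{G}(H_f)$ and of $\sigma_{-G}(H_f)$ shows that both
points $(\ze_t\pm d,\om_t)$ lie in $H_f$. The slice of $H_f$ at $\om=\om_t$ is
a translate of a slice of $\sigma_G(H_f)$, so it is convex. Therefore
$(\ze_t,\om_t)\in H_f$.
\ep

\begin{lemma}\label{necessary}
The exponents $a_j$ are given by \eqref{exponents}, and $p_j\geq q$ for all
$j$.
\end{lemma}

\bp
The paraboloid $P$ contains the line $\{iye_1:y\in\R\}$. By \eqref{cayley},
for real $x$ and $y$ the point $(iye_1,xe_j)$ lies in $H_C$ if and only if
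$$
|x|<\rho(y):=\bigl|(1+iy)^{b}\bigr|,\qquad b=(n+1)a_j-\frac{2}{p_j},
$$
with the principal power. Since $H_C$ is convex, $\rho$ is a positive concave
function on all of $\R$, and so it is constant. But
$$
\log\rho(y)=\tfrac12(\Re b)\log(1+y^2)-(\Im b)\arctan y ,
$$
so $b=0$. Thus $\Phi_{a,0}=\Psi_p$. As $H_L$ is convex, Theorem~\ref{sharp}
gives $p_j\geq q$.
\ep

\begin{lemma}\label{growth}
For every unit vector $\xi\in\C^n$, the functions
$$
\tfrac12N+\Re\langle G,\xi\rangle\qquad\text{and}\qquad
N^{1/q}+\Re\langle G,\xi\rangle
$$
are convex on $\C^k$. Moreover,
\begin{equation}\label{twobounds}
|G|\ \leq\ \min\bigl(\tfrac12N,\ N^{1/q}\bigr).
\end{equation}
\end{lemma}

\bp
By Lemma~\ref{necessary}, the description \eqref{hartogs} applies. From
\eqref{rP} and \eqref{rG} we obtain, for every $\om\in\C^k$,
\begin{align*}
\inf\{\Re\ze_1:(\ze,\om)\in H_C\}&=\tfrac12N(\om)-\tfrac12,\\
\inf\{\Re\ze_1:(\ze,\om)\in H_L\}&=N(\om)^{1/q}-1 .
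\end{align*}
Choose a unitary $U$ with $U\xi=e_1$. Replacing $H_C$ and $H_L$ by their images
under $\sigma_{UG}$ adds $\Re\langle G(\om),\xi\rangle$ to each infimum. These
images are convex by Lemma~\ref{untwist}, so the new infima are convex
functions of $\om$. This is the first assertion.

Let $\psi$ be either of the two convex functions in the statement. Since
$\psi(0)=0$, for $0<s\leq1$ we have
$$
\psi(\om)\ \geq\ \frac{\psi(s\om)}{s}\ \geq\
\frac{\Re\langle G(s\om),\xi\rangle}{s}.
$$
The last expression tends to $0$ with $s$, because $G$ vanishes to second
order. Hence $\psi\geq0$. As $\xi$ was arbitrary, \eqref{twobounds} follows.
\ep

For $n\geq2$ the two bounds in \eqref{twobounds} leave no room for a shear.

\begin{theorem}\label{main}
Let $n\geq2$. The mapping $\Phi_{a,G}f$ is convex on $E_p$ for every $f\in\KK$
if and only if
$$
G=0,\qquad a_j=\frac{2}{(n+1)p_j},\qquad p_j\geq\frac{2n}{n+1}
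\qquad(1\leq j\leq k).
$$
\end{theorem}

\bp
The conditions are sufficient by Theorem~\ref{suff}, and the last two are
necessary by Lemma~\ref{necessary}. It remains to show that $G=0$.

Write $G(\om)=\sum_m G_m\om^m$, fix a multi-index $m$, and put
$\nu=\sum_j m_j/p_j$. On the torus $|\om_j|=t^{1/p_j}$, $1\leq j\leq k$, the
function $N$ equals $kt$. Cauchy's estimate and \eqref{twobounds} give
$$
|G_m|\,t^{\nu}\ \leq\ \min\bigl(kt/2,\ (kt)^{1/q}\bigr),\qquad t>0 .
$$
Suppose that $G_m\neq0$. Letting $t\to0$ we get $\nu\geq1$, and letting
$t\to\infty$ we get $\nu\leq1/q$. This is impossible, since $q>1$.
\ep

\noindent{\bf Example 1.}
Let $n\geq2$ and $p_1=\dots=p_k=2$, so that $E_p$ is a ball. Among all the
operators $\Phi_{a,G}$, the one in Corollary~\ref{ps} is the only one that
preserves convexity.

\medskip
\noindent{\bf Example 2.}
The domain $|z_1|^2+|z_2|^2+|w|^p<1$ in $\C^3$ is convex for $p\geq1$. It
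admits a convexity preserving operator of the form $\Phi_{a,G}$ if and only if
$p\geq4/3$.

\section{Operators that preserve convexity: The disk}

When $n=1$ we have $q=1$, and the two bounds in \eqref{twobounds} have the same
homogeneity. The conditions found in Section~\ref{secnec} are then sufficient.

\begin{theorem}\label{disk}
Let $n=1$. The mapping $\Phi_{a,G}f$ is convex on $E_p$ for every $f\in\KK$ if
and only if $a_j=1/p_j$ and $p_j\geq1$ for all $j$, and
$\frac12N+\Re(e^{i\theta}G)$ is convex on $\C^k$ for every real $\theta$.
\end{theorem}

\bp
Necessity is contained in Lemmas~\ref{necessary} and \ref{growth}.

For the converse, let $f\in\KK$ and $\Om=f(\B)$. If $F$ is any conformal map of
the disk onto $\Om$, then $r_\Om(F(z))=(1-|z|^2)|F'(z)|$. The gradient of
$r_\Om$ at $F(0)$ therefore has length $|F''(0)/F'(0)|$. This is at most $2$,
by the classical bound for the second coefficient of a convex function
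\cite[Chapter 2]{Duren}. By Koebe's one-quarter theorem, $r_\Om$ tends to $0$
at every finite boundary point. So $r_\Om$, extended by zero outside $\Om$, is
Lipschitz on $\C$ with constant $2$.

Take two points $(\ze_i,\om_i)$ of $H_f$, and use the notation of
\eqref{defect}. Put
$$
\delta=(1-t)N(\om_0)+tN(\om_1)-N(\om_t).
$$
The hypothesis gives $\delta/2+\Re(e^{i\theta}d)\geq0$ for all $\theta$, that
is, $2|d|\leq\delta$. By Corollary~\ref{concave} and \eqref{hartogs},
$$
r_\Om(\ze_t+d)\ \geq\ r_\Om(\ze_t)-\delta
\ >\ (1-t)N(\om_0)+tN(\om_1)-\delta\ =\ N(\om_t)\ \geq\ 0 .
$$
Hence $\ze_t+d\in\Om$ and $(\ze_t+d,\om_t)\in H_f$. The image of this point
under $\sigma_G$ is $(1-t)\sigma_G(\ze_0,\om_0)+t\,\sigma_G(\ze_1,\om_1)$, so
$\sigma_G(H_f)$ is convex.
\ep

\noindent{\bf Remark.}
If $N(w)=|w|^2$, then \eqref{twobounds} forces $G$ to be a quadratic form, and
the last condition in Theorem~\ref{disk} becomes $|G(w)|\leq|w|^2/2$. This is
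Muir's criterion \cite{Muir}. Convex mappings of the domains $|z|^2+|w|^m<1$ in
$\C^2$ are constructed in \cite{WL}.

\end{document}
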